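# Broadband Exciton Interferometry at Optimal Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exciton beam splitter is designed that applies any prescribed $2\times2$ unitary, up to a common phase, to all wavenumbers in any closed interval inside the exciton band. Only facing sites of the two conduits are coupled, and no parameter departs from its bulk value by more than a small fraction, $\eta$, of the hopping energy. An error $\varepsilon$ is reached with $O(\eta^{-1}\ln(1/\varepsilon))$ sites, and the design is exactly reflectionless before its tails are cut off. For 50/50 splitting this length is proved optimal in both $\eta$ and $\varepsilon$. In contrast, every splitter with two identical conduits needs a length that grows as a power of $1/\varepsilon$. A second design has uniform hopping and nonnegative couplings, and it is within a factor $O(\ln\ln(1/\varepsilon))$ of optimal among networks of any geometry with bounded couplings of one sign. Broadband Mach-Zehnder interferometers and arbitrary multi-channel splitters follow. All results are analytical.

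## I. Introduction

An exciton packet that is compact in space contains a wide range of wavenumbers. An excitonic circuit can process such a packet faithfully only if its elements treat all of these wavenumbers alike. The elements must also be short, since excitons dephase and recombine as they travel.

The central element of an interferometer is a beam splitter with two inputs and two outputs. Shlosberg and Lusk [1] proposed an excitonic version in which facing sites of two identical chains are weakly coupled. They chose the coupling profile from an approximate Rabi oscillation, and they simulated both the splitter and a Mach-Zehnder interferometer. Their 50/50 condition holds at one packet speed.

Other lattice elements are likewise tuned to an operating point. These include impurity splitters [2], quantum-walk gates [3,4] and giant-atom splitters [5]. The Y junction of Yang, Song and Sun [6] is exact at every energy, but it has a single input. Their change of basis also gives an exact four-port element if two pairs of chains are joined by a hopping matrix that is a rotation. That junction needs crossed bonds as strong as those along the chains, with one bond of opposite sign. In optics, adiabatic couplers [7,8] give broadband power ratios.

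It is therefore of interest to know how short an accurate broadband splitter can be when the conduits are weakly coupled side by side, or when all couplings have one sign. For 50/50 splitting with small error $\varepsilon$ over a fixed band, the following answers are derived here, with $c$, $C$ and $\gamma$ positive constants.

| Class of splitter | Sites required | Sites used here |
|---|---|---|
| Identical channels, as in Ref. [1] | $c\,\eta^{-1}\varepsilon^{-\gamma}$ | |
| Any two channels coupled at facing sites | $c\,\eta^{-1}\ln(1/\varepsilon)$ | $C\eta^{-1}\ln(1/\varepsilon)$ |
| Any geometry, bounded couplings of one sign | $c\ln(1/\varepsilon)$ | $C\ln(1/\varepsilon)\ln\ln(1/\varepsilon)$ |

The optimal design combines two existing tools. One is the polynomial completion used for composite pulses and quantum signal processing [9]. The other is the theory of reflectionless Jacobi matrices, or Toda solitons [10,11], in its orthogonal-function form [12]. The new steps are to find a symmetry that restricts the resulting couplings to facing sites, and to bound their strength and extent sharply.

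Section II sets out the model. Section III derives the lower bounds. Section IV constructs the two splitters, and Section V assembles interferometers and multi-channel elements.

## II. Tight-Binding Model

Consider two infinite chains of two-level sites. Energies are measured from the bulk site energy in units of the bulk hopping. With $\hat c_n$ the column of the two annihilation operators at position $n$,

$$
\hat H=\sum_n\Big[\hat c_n^\dagger B_n\hat c_n+\big(\hat c_{n+1}^\dagger A_n\hat c_n+\mathrm{H.c.}\big)\Big],\quad
A_n=\begin{pmatrix}\tau_n^{(1)}&0\\0&\tau_n^{(2)}\end{pmatrix},\quad
B_n=\begin{pmatrix}\Delta_n^{(1)}&\chi_n\\ \chi_n&\Delta_n^{(2)}\end{pmatrix}. \tag{1}
$$

All parameters are real and static. This system will be called a *ladder*. It has *length* $L$ if $A_n=1$ and $B_n=0$ outside $L$ consecutive positions. It has *strength* at most $\eta$ if $\|A_n-1\|\le\eta$ and $\|B_n\|\le\eta$ for all $n$. It is assumed that $\eta\le1/10$, which covers the couplings used in Ref. [1].

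Let $X$ and $Z$ be the Pauli matrices, let $J=XZ$, and let $R(\alpha)=e^{\alpha J}$ be the real rotation through $\alpha$.

The amplitudes of a single exciton obey

$$
A_{n-1}u_{n-1}+B_nu_n+A_nu_{n+1}=(z+z^{-1})u_n. \tag{2}
$$

For $z=e^{-ik}$ with $0<k<\pi$, the wave $z^n$ moves to the right with speed $2\sin k$. The reflection and transmission matrices are defined by the solution that equals $z^n+z^{-n}r$ on the left and $z^nT$ on the right. Flux conservation gives $r^\dagger r+T^\dagger T=1$.

Fix an operating band $K=[k_0,\pi-k_0]$, where $0<k_0<\pi/2$ may be as small as desired. The *error* with respect to a target unitary $U$, and the *imbalance*, are

$$
\varepsilon=\max_{k\in K}\Big(\|r\|+\min_\varphi\|T-e^{i\varphi}U\|\Big),\qquad
\beta=\max_{k\in K}\max_{\mu,\nu}\Big||T_{\mu\nu}|^2-\tfrac12\Big|. \tag{3}
$$

The common phase $\varphi(k)$ has no effect on channel populations. For any packet built from $K$, the output populations are thus within $2\varepsilon$ of those prescribed by $U$. A 50/50 target has $\beta\le2\varepsilon$. The lower bounds are proved for $\beta$ and the constructions for $\varepsilon$, which is the stronger statement in each case. Constants $c$, $C$, and those implied by $O(\cdot)$ depend only on $k_0$ unless otherwise stated.

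Now write $u_n=z^n(f_n+g_n)$ and $A_{n-1}u_{n-1}=z^{n-1}(f_n+z^2g_n)$. Equation 2 becomes

$$
\begin{aligned}
f_n+g_n&=A_n^{-1}(f_{n+1}+z^2g_{n+1}),\\
f_n+z^2g_n&=(1+z^2-zB_n)(f_n+g_n)-z^2A_n(f_{n+1}+g_{n+1}).
\end{aligned}
$$

Solving gives $(f_n,g_n)=G_n(z)(f_{n+1},g_{n+1})$. The matrix $G_n$ is analytic for $z\ne\pm1$, and for $|z|\le1$,

$$
G_n(z)=\mathrm{diag}(1,z^2)+O\!\left(\frac{\eta}{|1-z^2|}\right),\qquad G_n(0)=\mathrm{diag}(A_n^{-1},0). \tag{4}
$$

Let $\Xi(z)$ be the upper left block of the transfer matrix $G_1\cdots G_L$. On the band, $\Xi=T^{-1}$.

The scattering solution and its complex conjugate together determine the transfer matrix. For a ladder with small error $\varepsilon$, it is therefore within $O(\varepsilon)$ of a block-diagonal unitary. It follows that $j$ such elements in series have error $O(j\varepsilon)$ as long as $j\varepsilon$ is small.

## III. Oscillation Between Channels

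In the approximation of Ref. [1], population oscillates between the channels through a total angle $\sum_n\chi_n/(2\sin k)$. A splitter that is balanced at $k=\pi/2$ then transfers its entire population at $k=\pi/6$. The limits on correcting this can be found without that approximation.

The useful quantity is the permanent, $\mathrm{per}\,T=T_{11}T_{22}+T_{12}T_{21}$. Assume that $\beta$ is below a small constant, since the bounds that follow are otherwise trivial. Because $\|T\|\le1$ and $\mathrm{tr}\,T^\dagger T\ge2-4\beta$, the matrix $T$ is within $4\beta$ of a unitary $V$. Any $2\times2$ unitary has $|\mathrm{per}\,V|=\big||V_{11}|^2-|V_{12}|^2\big|$. Hence

$$
\mathrm{per}\,T=O(\beta),\qquad \mathrm{per}\,T^{-1}=O(\beta),\qquad k\in K. \tag{5}
$$

Let $x_0=\min(\cos k_0,1/2)$ and $\Omega=\{|z|<1,\ |\mathrm{Re}\,z|<x_0\}$. The lower boundary arc, $\Gamma$, of this domain lies in the operating band. The two-constants theorem [13] applies to any $F$ that is analytic in $\Omega$ and continuous on its closure:

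$$
|F(z_0)|\le\big(\max_\Gamma|F|\big)^{\gamma}\big(\sup_\Omega|F|\big)^{1-\gamma}. \tag{6}
$$

Here $\gamma\in(0,1)$ is the harmonic measure of $\Gamma$ seen from $z_0\in\Omega$.

### A. Arbitrary ladders

On $\Omega$, $|1-z^2|\ge3/4$, so Equation 4 gives $\|\Xi\|\le e^{C\eta L}$. It also gives $\mathrm{per}\,\Xi(0)=\prod_n\det A_n^{-1}\ge e^{-2\eta L}$. Equations 5 and 6, with $F=\mathrm{per}\,\Xi$ and $z_0=0$, then imply that every ladder satisfies

$$
\boxed{\beta\ge c\,e^{-C\eta L}.} \tag{7}
$$

### B. Identical channels

Suppose that $\tau_n^{(1)}=\tau_n^{(2)}$ and $\Delta_n^{(1)}=\Delta_n^{(2)}$. These profiles and $\chi_n$ are otherwise arbitrary. The symmetric and antisymmetric combinations of the channels then decouple into scalar chains, with functions $\Xi_\pm$, and

$$
\mathrm{per}\,\Xi=\tfrac12(\Xi_+^2+\Xi_-^2),\qquad \Xi_+(0)=\Xi_-(0)\ge e^{-\eta L}.
$$

A zero of $\Xi_\pm$ in the unit disc gives a normalizable solution of Equation 2. Its energy, $z+1/z$, is real and at most $2+3\eta<5/2$ in magnitude, so $z$ is real with $|z|>1/2$. On the unit circle, $|\Xi_\pm|\ge1$. Both functions therefore have analytic logarithms on the closure of $\Omega$, which are taken to be real at the origin.

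On $\Gamma$, Equation 5 gives $(\Xi_+/\Xi_-)^2=-1+O(\beta)$. By continuity, $\ln\Xi_+-\ln\Xi_-=i\theta+O(\beta)$ there, with $\theta$ a fixed odd multiple of $\pi/2$. Set

$$
s=\min\Big(\frac1{1+\eta L},\frac1{|\theta|}\Big),\qquad F=\Xi_+^{\,s}-e^{is\theta}\,\Xi_-^{\,s}.
$$

The fractional power removes the exponential growth, so that $|F|\le C$ on $\Omega$ and $F=O(\beta)$ on $\Gamma$. Since $(1+\eta L)^{-1}\le s|\theta|\le1$,

$$
|F(0)|\ge e^{-1}|1-e^{is\theta}|\ge \frac{c}{1+\eta L}.
$$

Equation 6 now shows that every ladder with identical channels satisfies

$$
\boxed{\beta\ge c\,(1+\eta L)^{-1/\gamma}.} \tag{8}
$$

No reshaping of the coupler of Ref. [1] can converge faster than a power law.

### C. Couplings of one sign

Next replace the ladder by any network of $n$ sites. Its real Hamiltonian, $H_0$, has nonnegative off-diagonal entries and norm at most $H_{\max}$. Two input chains and two output chains are attached to four distinct sites by bulk bonds. Constants in this subsection may depend on $H_{\max}$.

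Let $P_0$ project onto the four attachment sites. Eliminating the chains gives $(z+z^{-1}-H_0-zP_0)u=(z^{-1}-z)e_{\rm in}$, where $e_{\rm in}$ is the unit vector at the input site. Thus

$$
T\det Y=(1-z^2)\,a(z),\qquad Y=1-zH_0+z^2(1-P_0),
$$

where $a$ is the input-to-output block of the adjugate of $Y$. Each of its entries is a sum over the self-avoiding paths, $\mathcal P$, between two attachment sites [14]:

$$
a_{\mu\nu}(z)=\sum_{\mathcal P}\Big(\prod_{ij\in\mathcal P}z\,(H_0)_{ij}\Big)\det Y_{\setminus\mathcal P}.
$$

Here $Y_{\setminus\mathcal P}$ omits the sites of the path.

All minors of $Y$ are bounded by $C^n$ for $|z|\le1$. At $z_0=x_0/(1+H_{\max})$, the matrix $Y$ is at least $1/2$, so all principal minors are at least $2^{-n}$. Every term of the path sum is nonnegative there. A term-by-term comparison gives

$$
a_{\mu\nu}(z_0)\ge c^n\max_{|z|\le1}|a_{\mu\nu}(z)|.
$$

Since $\det Y(0)=1$, Equation 6 provides a point of $\Gamma$ where $|\det Y|\ge c^n$. At that point $|T_{\mu\nu}|\ge1/2$, and so $|a_{\mu\nu}|\ge c^n$. It follows that $\mathrm{per}\,a(z_0)\ge c^n$. On the other hand, Equation 5 gives $|\mathrm{per}\,a|\le C^n\beta$ on $\Gamma$. A second use of Equation 6 shows that every such network satisfies

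$$
\boxed{\beta\ge e^{-Cn}.} \tag{9}
$$

In particular, no finite network with couplings of one sign is an exact broadband splitter.

## IV. Beam-Splitting

The bound of Equation 7 can be attained if the two channels are given opposite detunings. A suitable transmission matrix is built first. A ladder that realizes it is then found, and its strength and length are estimated.

### A. Transmission matrix

The target may be taken in $SU(2)$ and written with Euler angles as $U^{-1}=R(\alpha_1)e^{i\theta X}R(\alpha_2)$. Put $\alpha_0=-\alpha_1-\alpha_2$. A positive integer $l$ will set the accuracy. Define

$$
p=\frac{\sqrt\eta}{3},\qquad d=\tfrac12\arctan(p\sin k_0),\qquad m=\lceil7/d\rceil,\qquad N=4lm=O(l/p). \tag{10}
$$

For $j=1,\dots,N$, let

$$
p_j=\sinh\kappa_j=p\sqrt{1+\frac{j}{10N}},\qquad \zeta_j=e^{-\kappa_j}.
$$

Introduce $w=2z/(z^2-1)$, which equals $i/\sin k$ on the unit circle, and define $\vartheta$ by $i\tan\vartheta=pw$. The band $K$ maps into $2d\le\vartheta\le\pi/2-2d$, and $z=0$ maps to $\vartheta=0$.

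Let $y(\vartheta)$ have period $\pi$, with $y=\cos\alpha_0$ for $|\vartheta|<d$ and $y=e^{\pm i\theta}$ for $d<\pm\vartheta<\pi/2$. Let $\tilde y$ be its convolution with the normalized kernel proportional to $[\sin m\vartheta/(m\sin\vartheta)]^{2l}$.

For $|\vartheta|\le\pi/2$ the ratio in brackets is at most $\pi/(2m|\vartheta|)$ in magnitude, and for $|\vartheta|\le\pi/(2m)$ it is at least $2/\pi$. The weight of the kernel outside $|\vartheta|<7/m$ is therefore at most $(14/\pi)(\pi^2/28)^{2l}<5e^{-2l}$. Thus $\tilde y$ is a trigonometric polynomial of degree at most $N/2$, with $|\tilde y|\le1$. It equals $y+O(e^{-2l})$ on the band and at $\vartheta=0$.

Next consider the weight

$$
W(\vartheta)=\prod_{j=1}^N\Big(1+\frac{j}{10N}\sin^2\vartheta\Big)^{1/2}\ge1 .
$$

In the strip $|\mathrm{Im}\,\vartheta|\le1$, $|\sin^2\vartheta|<2.4$, so $W$ is analytic with $|W|\le e^{0.12N}$. Its Fourier coefficient at frequency $\nu$ is then at most $e^{0.12N-|\nu|}$. The truncation $\tilde W$ to degree $N/2$ consequently differs from $W$ by less than $e^{-N/3}\le e^{-2l}$. Set

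$$
v_1=\frac{\tilde W\tilde y}{1+e^{-2l}}.
$$

This function has real Fourier coefficients and even frequencies in $[-N,N]$, and $|v_1|\le W$.

By the Fejér-Riesz theorem, a nonnegative cosine polynomial is the squared modulus of a real polynomial of the same degree on the unit circle. Apply this to $W^2-|v_1|^2$, which has degree at most $N$ in $2\vartheta$, and multiply the factor by $e^{-iN\vartheta}$. The result is a function $v_2$, again with real coefficients and even frequencies in $[-N,N]$, such that $|v_1|^2+|v_2|^2=W^2$. Its sign can be chosen so that $v_2(0)=\sin\alpha_0+O(e^{-l})$.

Following the completion idea of Ref. [9], define

$$
V=\mathrm{Re}\,v_1+(\mathrm{Re}\,v_2)J+i(\mathrm{Im}\,v_1)X+i(\mathrm{Im}\,v_2)Z .
$$

Then $V/W\in SU(2)$ for all real $\vartheta$, and $V/W=e^{i\theta X}+O(e^{-l})$ on the band. Also $V(0)=R(\alpha_0')$ with $\alpha_0'=\alpha_0+O(e^{-l})$.

Since $e^{i\nu\vartheta}/\cos^N\vartheta=(1+pw)^{(N+\nu)/2}(1-pw)^{(N-\nu)/2}$, the matrix

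$$
P(w)=R(-\alpha_0'-\alpha_2)\,\frac{V}{\cos^N\vartheta}\,R(\alpha_2)
$$

is a real polynomial in $w$ of degree at most $N$. Its even part is spanned by $1$ and $J$, and its odd part by $X$ and $Z$. Moreover, $P(0)=1$ and $\det P=\prod_j(1-p_j^2w^2)$. Finally, set

$$
\Theta(z)=P(w)\prod_{j=1}^N\frac{\zeta_j(1-z^2)}{1-\zeta_j^2z^2}. \tag{11}
$$

This real rational matrix is analytic on the closed unit disc. It is unitary on the circle, where the $j$th scalar factor has squared modulus $(1-p_j^2w^2)^{-1}$. Direct substitution gives

$$
\Theta(0)=\prod_j\zeta_j,\qquad \Theta(-z)=J\Theta(z)J^{-1},\qquad \det\Theta=\prod_j\frac{\zeta_j^2-z^2}{1-\zeta_j^2z^2}. \tag{12}
$$

On the band,

$$
\Theta^{-1}=e^{i\varphi}U+O(e^{-l}),\qquad e^{2i\varphi}=1/\det\Theta. \tag{13}
$$

Here $-\varphi$ is the phase of the product in Equation 11, so it does not depend on $U$.

### B. Reflectionless ladder

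Let $z_1,\dots,z_{2N}$ be the points $\pm\zeta_j$. Each is a simple zero of $\det\Theta$, so $\Theta(z_i)$ has a real unit null vector $e_i$, unique up to sign. By Equation 12, the null vector at $-z_i$ is $\pm Je_i$. For matrix functions $F$ and $G$, define

$$
\langle F,G\rangle=\oint FG^\dagger+\sum_iF(z_i)\,e_ie_i^{T}\,G(z_i)^\dagger,
$$

where $\oint$ is the average over the unit circle. Let $\mathcal S_n$ consist of the functions $z^nG$ with $G$ analytic on the closed disc.

There is at most one function $\Phi_n\in z^n+\mathcal S_{n+1}$ orthogonal to $\mathcal S_{n+1}$, and it minimizes $\langle F,F\rangle$ over that set. Try

$$
\Phi_n=z^nF_n,\qquad F_n(z)=1-\sum_i\frac{z\,c_i(n)e_i^T}{1-z_iz},
$$

with column vectors $c_i(n)$. Cauchy's formula gives

$$
\langle\Phi_n,z^{n+1}G\rangle=\sum_i\big[z_i^{2n+1}F_n(z_i)e_i-c_i\big]e_i^TG(z_i)^\dagger .
$$

This vanishes for all $G$ provided that

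$$
\sum_j\big(\Pi_{ij}+\delta_{ij}z_i^{-2n-2}\big)c_j(n)=\frac{e_i}{z_i},\qquad \Pi_{ij}=\frac{e_i^Te_j}{1-z_iz_j}. \tag{14}
$$

The matrix $\Pi$ is the Gram matrix of the independent functions $e_i/(1-z_iz)$. It is positive definite, so Equation 14 has a unique solution. The squared norm of $\Phi_n$ is

$$
D_n=\langle\Phi_n,\Phi_n\rangle=\langle\Phi_n,z^n\rangle=1+\sum_i\frac{c_i(n)e_i^T}{z_i},
$$

and $D_n\ge\oint F_nF_n^\dagger\ge1$.

The symmetry in Equation 12 now enters. The map $F(z)\mapsto J^{-1}F(-z)J$ conjugates every inner product by $J$. By uniqueness it sends $\Phi_n$ to $(-1)^n\Phi_n$. Hence $D_n$ commutes with $J$. A real symmetric $2\times2$ matrix with this property is a multiple of the identity. This is what will exclude crossed bonds between the channels.

The functions $\Psi_n=D_n^{-1/2}\Phi_n$ are orthonormal. Multiplication by $z+1/z$ is symmetric for the inner product, and it maps each $\mathcal S_n$ into $\mathcal S_{n-1}$. Thus $(z+1/z)\Psi_n$ lies in $\mathcal S_{n-1}$ and is orthogonal to $\mathcal S_{n+2}$. It must be a combination of $\Psi_{n-1}$, $\Psi_n$ and $\Psi_{n+1}$. Comparing the coefficients of $z^{n-1}$ and $z^n$, and using symmetry for the last term, shows that $\Psi_n$ solves Equation 2 with

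$$
A_n=\tau_n=\sqrt{D_n/D_{n+1}},\qquad B_n=\sum_i\big[c_i(n-1)-c_i(n)\big]e_i^T. \tag{15}
$$

The matrix $B_n=\langle(z+1/z)\Psi_n,\Psi_n\rangle$ is real and symmetric. The map above shows that it anticommutes with $J$, so it is traceless. Equation 15 is therefore a ladder with equal hopping and opposite detunings on its two channels.

Its scattering matrix follows from the limits of Equation 14. As $n\to+\infty$, $c_i\to0$ and $z^{-n}\Psi_n\to1$. As $n\to-\infty$, $F_n$ tends to a limit $F_-$ with $F_-(z_i)e_i=0$.

The product $F_-\Theta^{-1}$ has no poles in the disc, because the residue of $\Theta^{-1}$ at $z_i$ has its range along $e_i$. Outside the disc, $\Theta^{-1}(z)=\Theta(1/z)^T$ is analytic, including at infinity. The poles of $F_-$ at $1/z_i$ are cancelled there because $e_i^T\Theta(z_i)^T=0$. By Liouville's theorem the product is constant, so $F_-=\Theta/\Theta(0)$.

It follows that $D_n\to F_-(\infty)=\Theta(0)^{-2}$, and so $z^{-n}\Psi_n\to\Theta$. No wave $z^{-n}$ appears at either end. At every $k\in(0,\pi)$,

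$$
r=0,\qquad T=\Theta^{-1}. \tag{16}
$$

As a simple illustration, take $N=1$ and $P=1+w\sinh\kappa\,X$ in Equation 11. Equations 14 and 15 then give the known one-soliton profile [10],

$$
\chi_n=\frac{\sinh^2\kappa}{\cosh\kappa(n-n_0)\cosh\kappa(n+1-n_0)},\qquad
\tau_n^2=1+\frac{\sinh^2\kappa}{\cosh^2\kappa(n+1-n_0)},
$$

with $e^{-2\kappa n_0}=1-e^{-2\kappa}$ and no detuning. This is an exactly reflectionless counterpart of the Gaussian coupler of Ref. [1]. It has $T\propto e^{-i\vartheta X}$ with $\tan\vartheta=\sinh\kappa/\sin k$.

### C. Strength

Although the full design contains many overlapping solitons, its strength does not grow with $N$. Fix $n$ and put $\psi_i=\Psi_n(z_i)e_i$. The relations $\langle z^j\Psi_n,\Psi_n\rangle=\delta_{j0}$ for $j\ge0$, together with their adjoints, give

$$
\oint z^j\Psi_n\Psi_n^\dagger=\delta_{j0}-\sum_iz_i^{|j|}\psi_i\psi_i^T \tag{17}
$$

for all integers $j$. Summing this Fourier series yields

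$$
\Psi_n\Psi_n^\dagger=1-\sum_i\frac{1-z_i^2}{|1-z_iz|^2}\psi_i\psi_i^T,\qquad |z|=1 .
$$

The left side is nonnegative. Evaluating at $z=1$ and $z=-1$, with $\kappa=\max_j\kappa_j$, shows that

$$
\sum_{z_i>0}\psi_i\psi_i^T\le\tanh\frac\kappa2,\qquad \sum_{z_i<0}\psi_i\psi_i^T\le\tanh\frac\kappa2 .
$$

Equation 17 also gives $B_n=\sum_i(z_i^{-1}-z_i)\psi_i\psi_i^T$. This is a difference of two nonnegative matrices, each at most $2\sinh\kappa\tanh(\kappa/2)\le(e^\kappa-1)^2$.

For the hopping, the minimizing property of $\Phi_{n\pm1}$ gives $D_{n+1}\le\langle z\Phi_n,z\Phi_n\rangle\le D_n$ and

$$
\frac{D_{n-1}}{D_n}\le\langle z^{-1}\Psi_n,z^{-1}\Psi_n\rangle=1+\sum_i(z_i^{-2}-1)\psi_i\psi_i^T\le1+2(e^\kappa-1)^2 .
$$

Since $e^\kappa-1\le2\sinh\kappa$, both $\|B_n\|$ and $|\tau_n-1|$ are at most $4.4p^2<\eta$.

### D. Length

The extent of the ladder is controlled by $\|\Pi^{-1}\|$. Let $\mathcal C_{ij}=(1-z_iz_j)^{-1}$. The matrix $\Pi$ is the entrywise product of $\mathcal C$ with a Gram matrix of unit diagonal, so the Schur product theorem gives $\|\Pi^{-1}\|\le\|\mathcal C^{-1}\|$. Cauchy's determinant formula gives

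$$
(\mathcal C^{-1})_{ii}=(1-z_i^2)\prod_{j\ne i}\Big(\frac{1-z_iz_j}{z_i-z_j}\Big)^2 .
$$

Let $z_i=\pm\zeta_a$. Before squaring, the point $-z_i$ contributes a factor $\cosh\kappa_a\le2$ in magnitude. For $b\ne a$, the two points $\pm\zeta_b$ together contribute

$$
\frac{\sinh(\kappa_a+\kappa_b)}{|\sinh(\kappa_a-\kappa_b)|}=\frac{\sinh^2(\kappa_a+\kappa_b)}{|p_a^2-p_b^2|}\le\frac{50N}{|a-b|}.
$$

The product over $b$ is at most $(50N)^{N-1}/[(a-1)!\,(N-a)!]\le(100e)^N$. Thus $\|\Pi^{-1}\|\le\mathrm{tr}\,\mathcal C^{-1}\le e^{CN}$.

Since $2\kappa_j\ge p$, the diagonal term in Equation 14 is at least $e^{pn}$ for $n\ge0$ and at most $Ce^{-p|n|}$ for $n<0$. The vectors $c_i(n)$ therefore lie within $e^{CN-p|n|}$ of their limits. The same bound holds for $B_n$, for $\tau_n-1$, and for the distance of $z^{-n}\Psi_n$ from its limits on the band.

Now reset all parameters to their bulk values for $|n|>C'N/p$, with $C'$ large enough that these deviations are $O(e^{-N})$ at the cuts. The transfer matrix of the retained section is unchanged. It maps the amplitudes $(1,0)+O(e^{-N})$ of $\Psi_n$ to $(\Theta,0)+O(e^{-N})$, and it acts correspondingly on the complex conjugate solution. The finite ladder therefore has $r=O(e^{-N})$ and $T=\Theta^{-1}+O(e^{-N})$.

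By Equations 10 and 13, its error is $O(e^{-l})$ and its length is $O(N/p)=O(l/\eta)$. Hence, for every unitary $U$, every $\eta\le1/10$ and every $\varepsilon\le1/2$, there is a ladder of strength at most $\eta$ and error at most $\varepsilon$ with

$$
\boxed{L\le\frac{C}{\eta}\ln\frac1\varepsilon .} \tag{18}
$$

For 50/50 splitting and small $\varepsilon$, this matches Equation 7 up to a factor that depends only on the band.

### E. Nonnegative couplings

The couplings $\chi_n$ of Equation 15 may change sign. If they are set only by the distance between conduits, a design with $\chi_n\ge0$ is needed. The following one also has $A_n=1$, so it differs from the Hamiltonian of Ref. [1] only by site detunings. Constants in this subsection may depend on $\eta$.

Let $b=\min(\eta,1-\cos k_0)$ and $0\le\alpha\le\pi/2$. Place three stages in series, with $\lambda=\lambda(n)$ rising from 0 to 1 in each:

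$$
B=b\lambda Z,\qquad B=b\,R(\alpha\lambda)ZR(-\alpha\lambda),\qquad B=b(1-\lambda)R(\alpha)ZR(-\alpha). \tag{19}
$$

The off-diagonal entries are nonnegative. In the first and last stages, Equation 2 separates into two scalar chains, which are treated individually. In the middle stage, the four local modes $e^{\pm ik_\pm n}$ are distinct, since $2\cos k_\pm=2\cos k\mp b$.

No local mode reaches a band edge. In each case, then, the one-step transfer matrix is $Q(\lambda)\Lambda(\lambda)Q(\lambda)^{-1}$, where $\Lambda$ is diagonal with separated entries of modulus one. The matrices $Q^{\pm1}$ and $\Lambda$ are analytic and bounded in a complex neighborhood of $[0,1]$, uniformly on $K$. Transitions between modes can now be bounded by superadiabatic iteration [15].

For a large integer $\ell$, let $\lambda(x)$ be the unit step convolved with normalized boxes on $[0,\rho/j]$ for $j=1,\dots,\ell+1$. Choose $\rho$ so that the widths sum to $\ell$. Then $\rho$ is of order $\ell/\ln\ell$. Placing one derivative on the step and one on each of the first $j-1$ boxes gives $|\lambda^{(j)}|\le j!\,(2/\rho)^j$ for $j\le\ell$.

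Use the submultiplicative norms

$$
\|F\|_{\sigma,q}=\sup_x\sum_{j=0}^q\frac{\sigma^j}{j!}\|F^{(j)}(x)\|.
$$

Let $\sigma_0$ be a small fixed multiple of $\rho$. Taylor expansion about $\lambda(x)$ shows that $Q^{\pm1}$, $\Lambda$ and the inverse eigenvalue gaps all have bounded norm $\|\cdot\|_{\sigma_0,\ell}$. Write $F_+(x)=F(x+1)$. The inequality $(j+1)h(\sigma-h)^j\le\sigma^{j+1}$ implies

$$
\|F_+-F\|_{\sigma-h,q-1}\le h^{-1}\|F\|_{\sigma,q}. \tag{20}
$$

In the local mode basis, one step is $Q_+^{-1}Q\Lambda=\Lambda+\mathcal E$. Equation 20 gives $\|\mathcal E\|_{\sigma_0/2,\ell-1}=O(1/\rho)$. Absorb the diagonal of $\mathcal E$ into $\Lambda$, and change basis by $1+S$, where $S$ is off-diagonal with $S_{ij}=\mathcal E_{ij}/(\Lambda_j-\Lambda_i)$. The new remainder is

$$
\mathcal E'=(1+S_+)^{-1}\big[\mathcal ES-(S_+-S)\Lambda\big].
$$

At the cost of one derivative and a loss $h$ in $\sigma$, its norm is at most $C(\|\mathcal E\|+1/h)\|\mathcal E\|$. This is at most $\|\mathcal E\|/2$ if $h$ is a sufficiently large constant and $\ell$ is large.

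The step can be repeated $\lfloor\sigma_0/4h\rfloor$ times. The total change of $\Lambda$ is $O(1/\rho)$, so the inverse gaps remain bounded throughout. The final remainder is $O(e^{-c\rho})$. Each repetition widens the support of $S$ by at most one site, so all basis changes are trivial outside an interval of $O(\ell)$ sites.

Over this interval, products of the diagonal entries have moduli between $\ell^{-C}$ and $\ell^C$, because each entry has modulus $1+O(1/\rho)$. Each stage is therefore diagonal in the local modes up to $\ell^Ce^{-c\rho}=O(e^{-c'\ell/\ln\ell})$.

To this accuracy, Equation 19 has no reflection and has $T_1=R(\alpha)\,\mathrm{diag}(t_1,t_2)$. Flux conservation gives $|t_1|=|t_2|=1$ to the same accuracy. These two phases depend strongly on $k$, but their difference can be cancelled by symmetry, as is done in adiabatic rotation pulses for magnetic resonance [16].

Reverse the structure in space and exchange its channels. Both operations preserve $\chi_n\ge0$, and reciprocity gives

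$$
T_2=XT_1^TX=\mathrm{diag}(t_2,t_1)\,R(\alpha).
$$

Placing this copy first yields $T_1T_2=t_1t_2\,R(2\alpha)$. Every real rotation, including the 50/50 splitter at $\alpha=\pi/8$, is thus realized with uniform hopping, nonnegative couplings and small error $\varepsilon$ in a length

$$
\boxed{L\le C\ln\frac1\varepsilon\,\ln\ln\frac1\varepsilon .} \tag{21}
$$

By Equation 9, no network with bounded couplings of one sign can use fewer sites for 50/50 splitting by more than a factor $O(\ln\ln(1/\varepsilon))$.

## V. Mach-Zehnder Interferometer

Equation 18 provides both the symmetric splitter $U_s=(1-iX)/\sqrt2$ and a phase shifter $\mathrm{diag}(1,e^{i\delta})$ whose relative phase is constant across the band. Placing the shifter between two splitters gives an interferometer that is described entirely by Equation 1. Its ideal action on Channel 1 is

$$
U_s\begin{pmatrix}1&0\\0&e^{i\delta}\end{pmatrix}U_s\begin{pmatrix}1\\0\end{pmatrix}
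=\frac12\begin{pmatrix}1-e^{i\delta}\\-i(1+e^{i\delta})\end{pmatrix}.
$$

Every packet built from $K$ therefore leaves with populations $\sin^2(\delta/2)$ and $\cos^2(\delta/2)$, up to $O(\varepsilon)$, whatever its shape or speed. At $\delta=0$, the dark-port population and the reflected population are both $O(\varepsilon^2)$.

The construction extends to $M$ parallel conduits in a plane, with coupling only between neighbors. Up to a phase, any $M\times M$ unitary is a product of at most $2M-3$ layers of $SU(2)$ operations on disjoint neighboring pairs [17]. The only difficulty is that a conduit left idle in a layer must acquire the same common phase as the others.

To arrange this, use the same $\zeta_j$ everywhere and follow each two-channel element by a second one whose target is the identity. By Equation 13, the pair acquires the phase factor $1/\det\Theta$, which is independent of the target. Sections IV B–D apply unchanged to a single chain if $\Theta$ is replaced by $\det\Theta$ and both $J$ and $e_i$ by 1. This produces a chain with just that transmission, which is used for each idle conduit.

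Giving each element an error of order $\varepsilon/M$ then realizes any $M\times M$ unitary across $K$, with strength at most $\eta$, error $\varepsilon$, and length

$$
L\le\frac{CM}{\eta}\ln\frac M\varepsilon . \tag{22}
$$

The equal division of one input among several channels, described in Ref. [1], is a special case.

## VI. Discussion

The shortest 50/50 splitter made from two weakly coupled conduits has a length of order $\eta^{-1}\ln(1/\varepsilon)$, and the same length suffices for any two-channel unitary. This rate requires the two channels to differ. Opposite detunings are enough, and they turn the power-law cost of identical channels into a logarithmic one. The site parameters follow from one polynomial factorization and the linear systems of Equation 14.

The results are scaling laws. The constants have not been optimized, and the present designs need not be shorter than a Gaussian coupler for a narrow band at modest accuracy. The common phase $\varphi(k)$ is not linear in $k$. It leaves populations and fringes intact but reshapes the packet envelope. It remains open whether the factor $\ln\ln(1/\varepsilon)$ in Equation 21 can be removed.

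As in Ref. [1], the model describes a single Frenkel exciton with nearest-neighbor hopping and no disorder, phonons or recombination. Any of these effects would set a floor on the attainable error.

The optimal design calls for control of the hopping, the site energies and the sign of the inter-channel coupling. In molecular chains these correspond to spacing, local fields and dipole orientation. The design of Section IV E needs only a variable conduit separation and a detuning profile, which suits both molecular and coupled-cavity settings.
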